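# A short proof of Song's zero–infinity dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song proved that a complete manifold of dimension 3 to 7 which is thick at infinity either contains infinitely many saddle point minimal hypersurfaces, or contains none and is locally foliated by mean convex hypersurfaces. We give a much shorter proof. The main new step is a small conformal change of metric that reduces the degenerate mountain pass problem to the bumpy one.

## 1. The theorem and what is new

Throughout, $(M^{n+1},g)$ is complete and connected, and $2\le n\le 6$. Hypersurfaces are smooth and embedded, and closed unless stated otherwise. We write $|S|$ for area and $P$ for perimeter. The mean curvature $H$ of a boundary is taken with respect to the outward normal, so $H\ge0$ means mean convex.

The manifold $M$ is *thick at infinity* if every connected complete minimal hypersurface of finite area is closed. A connected two-sided minimal hypersurface $\Gamma$ is a *saddle* if it maximizes area in some smooth family of graphs $(\Gamma_t)_{|t|<\varepsilon}$ with $\Gamma_0=\Gamma$, whose members for $t<0$ and $t>0$ differ from $\Gamma$ and lie on opposite sides of it. A one-sided hypersurface is a saddle if its two-sided double cover is.

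A *singular weakly mean convex foliation* in a compact Riemannian manifold $Y$ is a decreasing family $(K_\tau)_{0\le\tau<1}$ of closed sets of finite perimeter, with $K_0=Y$, such that:

- $\partial K_\tau$ is continuous in the flat topology;
- each component of $\partial K_\tau$ is strictly mean convex in the sense of level set flow, or is a smooth minimal hypersurface;
- near each time, the family is a smooth foliation or a reparametrized level set flow.

As in the examples of [S2, §4.1], minimal components of $\partial Y$ may stay fixed.

**Theorem (Song [S2]).** *If $M$ is thick at infinity, one of the following holds.*

1. *$M$ contains infinitely many saddles.*
2. *$M$ contains no saddle, and for every compact domain $B$ there is a closed hypersurface $\Sigma_B$, possibly empty, which minimizes area in its $\mathbb Z_2$-homology class in $M$ and is such that $B\setminus\Sigma_B$ has a singular weakly mean convex foliation. That is, some compact $Y$ containing a neighborhood of $B\cup\Sigma_B$ isometrically carries such a foliation, with*
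$$\operatorname{int}B\cap\bigcap_\tau K_\tau=\operatorname{int}B\cap\Sigma_B.$$

**Previous work.** The theorem extends the solution of Yau's conjecture by Marques–Neves [MN2] and Song [S1], and builds on Gromov [G]. The only proof I know is Song's; later applications such as [CHLV] quote it.

**What is new.** The statement is Song's. The proof is simpler in four ways.

1. The technical core of [S2] consists of three deformation theorems for sweepouts near degenerate hypersurfaces. We replace them by one conformal perturbation (Proposition 2).
2. One statement about compact manifolds (Proposition 4) serves both halves of the theorem. It replaces the three noncompact versions of Gromov's alternative in [S2].
3. We choose a smallest region among the finitely many generated by saddles. This gives the Frankel property and the area gap at once, with no iterated cutting and no noncompact limit manifold.
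4. One explicit sweepout bounds the widths. Neither the Gromov–Guth bounds nor a gluing theorem for sweepouts is needed.

No result of [S2] is used. From [S1, S2] I keep the ideas of cylindrical widths, of the region generated by a saddle, of the conformal factor near a degenerate saddle, and of a final arithmetic contradiction. The use of $\mu$-bubbles follows [G]. Polynomial sweepouts appear in [MN2], and a conformal change at a point lying on only one of finitely many hypersurfaces appears in [MNS].

## 2. Quoted results

The *size* of a minimal hypersurface is the larger of its area and its Morse index. Let $\mathcal M(Y,\Lambda)$ be the set of connected minimal hypersurfaces in $Y$ of size at most $\Lambda$. For one-sided hypersurfaces, *stable* and *unstable* refer to the two-sided double cover.

For compact $Y$, put $W(Y)=\inf\sup_s P(\Omega_s)$. The infimum is over $L^1$-continuous paths of sets from $\varnothing$ to $Y$ whose perimeter does not concentrate at points. Perimeter along $\partial Y$ is counted, so $|\partial Y|\le W(Y)<\infty$. If $Y'$ is a domain in $Y$, or is obtained by cutting $Y$ along a hypersurface, restricting paths gives
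$$W(Y')\le W(Y)+|\partial Y'|.\tag{1}$$

We use the maximum principle, unique continuation, the regularity of perimeter minimizers with a volume term, and the following results. Each is also an input to [S2].

**(C) Compactness** [Sh]. For smoothly converging metrics, minimal hypersurfaces of size at most $\Lambda$ subconverge to one of size at most $\Lambda$. The convergence holds in the Hausdorff sense, and smoothly with multiplicity away from finitely many points. The statement is local, so it also applies along an exhaustion.

**(F) Mean convex flow** [W1, §§3, 5, 11], [I]. Let $Y$ be compact, with each boundary component minimal or satisfying $H>0$. Move some of the latter components inward by level set flow, and let $K_\tau$ be the region not yet swept. (Fixed minimal components are barriers, so one may extend $Y$ across them.)

- **(F1)** The fronts are the level sets of a continuous arrival time and have zero volume. Moreover $P(K_\tau)\le P(F)$ whenever $K_\tau\subset F\subset Y$. In particular, the area of the fronts neither increases nor concentrates.
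- **(F2)** Fronts issuing from different components stay disjoint. They never touch a minimal hypersurface, or a domain with $H\le0$, that they miss initially.
- **(F3)** For large times the front is smooth, possibly empty. Each of its components, or *sheets*, converges smoothly from one side to a stable minimal hypersurface, which it covers twice if the limit is one-sided.

**(M) Min-max.** Let $X$ be compact and connected, with possibly empty boundary. Let $\omega_p(X)$ be the $p$-width of $X\cup(\partial X\times[0,\infty))$, with the product metric on the ends. This is the limit of the relative $p$-widths of its truncations.

- **(M1)** If $\partial X$ is minimal and strictly stable, then $\omega_p(X)=\sum m_i|S_i|$. Here the $S_i\subset\operatorname{int}X$ are disjoint connected minimal hypersurfaces of index at most $p$, and the positive integer $m_i$ is even when $S_i$ is one-sided. See [S1, §2] and [SZ, Theorem 1.3], or [MN1] for closed $X$.
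- **(M2)** The gap $\omega_{p+1}(X)-\omega_p(X)$ is at least the area of each component of $\partial X$ [S1, §2]. The gap is positive if $X$ is closed and has only finitely many minimal hypersurfaces [MN2, Theorem 6.1].
- **(M3)** If the metric is bumpy and $\partial X$ is minimal and strictly stable, then $\operatorname{int}X$ contains a connected unstable minimal hypersurface of index at most one and area at most $W(X)$. For closed $X$ this is [MN1, Theorem 1.7]. With boundary it is the case $p=1$ of [L, Theorem 5] (see [SZ, Theorem 1.3]), since $\omega_1(X)\le W(X)$. Bumpy metrics are dense [W2].

The papers [L, SZ] prove more for bumpy metrics, using Zhou's multiplicity one theorem. We need only the statements above.

## 3. Collars

Let $S$ be a connected minimal hypersurface. If $S$ is one-sided, we work in the double cover of a tubular neighborhood and make all choices invariant under the deck involution. If $S$ is a boundary component, we extend the manifold slightly and retain only the inner side $t\ge0$.

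**Lemma 1.** *A neighborhood of $S$, called a collar, is foliated by graphs $S_t$, $|t|<\delta$, with $S_0=S$ and the following properties. Put $a(t)=|S_t|$ and $\nu=\nabla t/|\nabla t|$.*

*(a) At every point of $S_t$, the mean curvature $H=\operatorname{div}\nu$ has the sign of $a'(t)$. If $S$ has size at most $\Lambda$, where $\Lambda\geq1$, the minimal leaves have size at most $3\Lambda$.*

*(b) Suppose only finitely many leaves are saddles. Then, for small $\delta$, the function $a$ is strictly monotone on each side of $0$. Call $S$ a **well** if $a$ has a minimum at $0$, a **peak** if it has a maximum, and a **ledge** otherwise. An interior $S$ is a saddle exactly when it is a peak. Every other minimal leaf is a ledge, and its collar consists of the nearby $S_t$.*

*Proof.* (a) Let $L=-\Delta-|A|^2-\operatorname{Ric}(\nu,\nu)$. If $S$ is unstable, use the graphs of $t\psi$, where $\psi>0$ is a first eigenfunction of $L$.

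If $S$ is stable, the map $(v,c)\mapsto(Lv-c,\int v)$, with $c\in\mathbb R$, is invertible. By the implicit function theorem, the small graphs of constant mean curvature form one curve $u_t$, with $\int u_t=t$ and $H=c(t)$. The function $v=\dot u_0$ satisfies $Lv=c'(0)=\int vLv\ge0$. If $L$ has a kernel, then $c'(0)=0$ and $v$ is a positive multiple of $\psi$. Otherwise $c'(0)>0$, and $v>0$ by the maximum principle. So the graphs foliate. The second eigenvalue of $L$ is positive, so nearby minimal leaves have index at most one. Their area is close to $|S|$ or $2|S|$.

(b) A local maximum of $a$, strict or not, gives a saddle. A continuous function on $(0,\delta)$ without local maxima is strictly monotone near $0$. This proves the first claim.

Peaks are saddles. If $a$ increases away from $S$ on one side, the divergence theorem for $\nu$ shows that every other small graph on that side has larger area. So wells and ledges are not saddles.

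At another minimal leaf, $c$ vanishes without changing sign, so $c'=0$. That leaf has a positive Jacobi field and is therefore stable. The uniqueness in (a) identifies its collar. ∎

The strong maximum principle gives:

**(MP)** *If $t$, restricted to a connected minimal hypersurface, has a local maximum on a leaf with $H\ge0$, or a local minimum on a leaf with $H\le0$, then the hypersurface is that leaf.*

Hence a connected minimal hypersurface contained in the collar of a well or ledge is a leaf. One that meets the collar of a peak either meets the peak or is a leaf.

## 4. The mountain pass in an arbitrary metric

The critical point of $t^3$ disappears when one adds $st$ with $s>0$. We do this to all ledges at once, although they may be uncountably many and may cross each other.

**Proposition 2.** *Let $X$ be compact and connected, and let every component of $\partial X$ be a well. If $\Lambda>\max(1,W(X))$, then $\operatorname{int}X$ contains a saddle of size at most $3\Lambda$.*

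*Proof.* Suppose not. By Lemma 1, every member of the compact set $\mathcal M=\mathcal M(X,\Lambda)$ is a well or a ledge.

**Step 1: each $S\in\mathcal M$ has a point lying on no other member.** By (C) and (MP), there are finitely many closed collars whose leaves include all of $\mathcal M$. Consider one of them. If $S$ is one of its leaves, the other leaves miss $S$.

Otherwise, the union of its minimal leaves is nowhere dense in $S$. Indeed, suppose this closed set contained a connected open piece of $S$. There $t$ would take values in the nowhere dense set $\{a'=0\}$, and so would be constant. Unique continuation would make $S$ a leaf.

Finitely many nowhere dense sets cannot cover $S$, so the point exists. By (C) and (MP), it has a neighborhood $O_S$ such that every member of $\mathcal M$ meeting $O_S$ is a leaf of the collar of $S$.

**Step 2: the perturbation.** On the collar of $S$, take coordinates $(x,t)$ with $x$ constant along the integral curves of $\nu$. If $S$ is a well, put $f(t)=t^2$. If $S$ is a ledge, orient $t$ so that $a$ increases, and put $f(t)=t$. Define
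$$\phi_S=\chi(x)\zeta(t)f(t).$$
Here $\chi\geq0$ and $\zeta\ge0$ are nonzero bump functions whose product is supported in $O_S$. We require that $\zeta=1$ near $0$, and that $\zeta$ is constant near every zero of $a'$. This is possible because intervals on which $a'\ne0$ occur arbitrarily close to $0$ on each side.

By (C), we can choose finitely many $S_i$ such that each member of $\mathcal M$ lies in the interior of some slab $\{\zeta_i=1\}$. Put $\phi=\sum_i\phi_{S_i}$.

Fix $S\in\mathcal M$. For each $i$, either $\phi_{S_i}$ vanishes near $S$, or $S$ is a minimal leaf of the collar of $S_i$ and $\phi_{S_i}$ is a positive multiple of $\chi_if_i$ near $S$. The second case occurs for at least one $i$.

Consequently, on a thin collar of $S$, the derivative of $\phi$ in the normal direction of increasing area is nonnegative. It is positive somewhere on every leaf, except on $S$ itself when $S$ is a well. Near a well, $\phi=\chi t^2$.

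For $s>0$, the metric $g_s=e^{2s\phi}g$ has
$$H_s=e^{-s\phi}(H+ns\,\partial_\nu\phi).$$
By (MP), the only connected $g_s$-minimal hypersurfaces contained in these thin collars are the wells. They are strictly stable, because their Jacobi operators gain the potential $2ns\chi|\nabla t|^2$.

The thin collars do not depend on $s$. By (C), for small $s$ they contain every connected $g_s$-minimal hypersurface of size at most $\Lambda$. Fix such an $s$ with $W(X,g_s)<\Lambda$. All members of $\mathcal M((X,g_s),\Lambda)$, including the boundary components, are now strictly stable.

**Step 3.** The collar of a strictly stable hypersurface has $c'(t)>0$, and this persists under small changes of metric. The perturbed collar has exactly one minimal leaf, which is strictly stable. By (MP) it contains no other minimal hypersurface.

Extend $(X,g_s)$ to a closed manifold and take a nearby bumpy metric. Let $X'$ be the domain bounded by the perturbed minimal boundary. If the perturbation is small, then $W(X')<\Lambda$, and by (C) every member of $\mathcal M(X',\Lambda)$ is stable. This contradicts (M3). ∎

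## 5. Compact manifolds without saddles

The next lemma lets us switch smoothly between the leaves of a flow and those of a collar.

**Lemma 3.** *Let $R\subset S\times\mathbb R$ be the slab between two disjoint graphs, with any metric. Let $f_1,f_2$ be smooth functions on $R$ with $\partial_tf_i>0$ and strictly mean convex level sets. Suppose $f_1$ is constant on the top and $f_2$ on the bottom. Then $R$ has a smooth strictly mean convex foliation that agrees with the levels of $f_1$ near the top and with those of $f_2$ near the bottom.*

*Proof.* For large $\lambda$, the Hessians of $e^{\lambda f_i}$ have positive trace on every $n$-plane. Choose $b$ so that $F_1=e^{\lambda f_1}-b$ is positive on the top and negative on the bottom. Choose $\epsilon>0$ so that $F_2=\epsilon e^{\lambda f_2}<F_1$ on the top.

Let $m(x,y)$ be a fine symmetric mollification of $\max(x,y)$. It is convex, its partial derivatives are nonnegative with sum $1$, and it equals the maximum away from the diagonal. So $F=m(F_1,F_2)$ has $\partial_tF>0$, and its Hessian has positive trace on every $n$-plane. Take its level sets. ∎

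**Proposition 4.** *Let $Y\neq\varnothing$ be compact, with $H\ge0$ on $\partial Y$, and let $\Lambda>\max(1,2W(Y))$. Suppose $\operatorname{int}Y$ contains no saddle of size at most $3\Lambda$. Then $Y$ has a singular weakly mean convex foliation such that:*

1. *$K_*=\bigcap K_\tau$ is a finite disjoint union of wells, and it contains every well of $Y$. As $\tau\to1$, one sheet of $\partial K_\tau$ converges smoothly to $K_*$ from each side lying in $Y$.*
2. *$P(K_\tau)\le P(F)$ whenever $K_\tau\subset F\subset Y$.*
3. *$2|K_*|<|\partial Y|$.*

*Proof.* The wells in $\partial Y$ stay fixed. Move the other minimal boundary components along their collars to nonminimal leaves. Meanwhile, move the nonminimal components by mean curvature flow for a short time. We obtain a domain $Y_1$ whose boundary components are wells or have $H>0$.

Every member of $\mathcal M(Y_1,\Lambda)$ is a well or a ledge. Fix finitely many collars of wells and ledges, with nonminimal end leaves, whose interior leaves include all these members.

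Run the flow. By (F3), each sheet eventually approaches a minimal leaf of one of these collars. By (F2), it approaches from a side on which $a$ increases away from that leaf. Wait until all sheets are smooth and close to their limits, and proceed as follows.

- Suppose some limit lies in one of the chosen ledge collars. Use Lemma 3 to switch that sheet to the collar leaves, and follow them in the direction of decreasing area to the end leaf. Then use Lemma 3 to switch back to the flow. The other sheets keep flowing meanwhile. Repeat the procedure.
- Otherwise, every limit lies in the collar of a well. Sheets that converge to wells keep flowing. Switch the others to the collar leaves, and let them converge along these leaves to the central well.

Sheets never collide. At a first contact, the strong maximum principle would force the two sheets to coincide and be minimal. They would then form a boundary well, or a hypersurface reached with decreasing area from both sides, which is again a well. But the minimal leaves that we pass through are ledges. For the same reason, together with (F2), no moving sheet touches a well.

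The first case occurs only finitely often, since each occurrence leaves one of finitely many end leaves behind for good. After reparametrizing time, we obtain a foliation whose sheets all converge to wells.

Assertion 2 holds during each stage, by (F1) or by the divergence theorem. It passes from stage to stage by the inequality $P(F\cap K)+P(F\cup K)\le P(F)+P(K)$.

Suppose $K_*$ had interior. A component of the interior would give a manifold $X$ bounded by wells, with $|\partial X|\le|\partial Y|$. By (1), $W(X)\le2W(Y)<\Lambda$, contradicting Proposition 2. This proves assertion 1. In particular some sheet moves, so the perimeter drops strictly, and $2|K_*|=\lim P(K_\tau)<|\partial Y|$. ∎

**Corollary 5.** *Let $X$ be compact and bounded by wells, and let $S\subset\operatorname{int}X$ be a well or a ledge. Then $\operatorname{int}X\setminus S$ contains a saddle whose size is bounded in terms of $W(X)$ and $|S|$.*

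*Proof.* Cut $X$ along $S$ to obtain $Y$. Then $|\partial Y|=|\partial X|+2|S|$, and (1) bounds $W(Y)$. The wells in $\partial Y$ have total area at least $|\partial X|+|S|\ge\frac12|\partial Y|$. So assertions 1 and 3 of Proposition 4 cannot both hold, and its hypothesis on saddles fails. ∎

## 6. Manifolds with no saddle

From now on, $M$ is thick at infinity. Exhaust $M$ by connected compact domains $D_k$, with $D_{k-1}\subset\operatorname{int}D_k$, and put $G_k=\operatorname{int}D_{k-1}$. A conformal change near $\partial D_k$ gives a metric $g_k\ge g$ that equals $g$ on $G_k$ and makes $\partial D_k$ strictly mean convex. The domain $D_k$ always carries $g_k$. If $M$ is closed, take $D_k=G_k=M$ and $g_k=g$.

**Lemma 6.** *Fix $\Lambda$ and a compact set $B\subset M$. For large $k$, every member of $\mathcal M(D_k,\Lambda)$ that meets $B$ lies in $G_k$.*

*Proof.* By (C), a sequence of counterexamples subconverges locally to a complete, properly embedded minimal hypersurface of finite area that meets $B$. A component meeting $B$ is closed, by thickness. It therefore has a compact neighborhood whose boundary misses the whole limit. But the counterexamples are connected, so they eventually cross this boundary, a contradiction. ∎

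Suppose now that $M$ has no saddle, and let $B$ be a compact domain. We will apply Proposition 4 to a suitable $Y\supset B$.

Choose a smooth $h\ge0$ whose support $B'$ is a compact neighborhood of $B$, with $h>H_{\partial B}$ on $\partial B$. Put
$$\mathcal A(\Omega)=P(\Omega)-\int_\Omega h,\qquad C=P(B)+\int h,\qquad \Lambda=2\big(W(B)+3C+2\big).$$
Fix $k$ so large that $B'\subset G_k$ and Lemma 6 holds for $B'$ and $3\Lambda$.

**Removing the artificial saddles.** The members of $\mathcal M(D_k,3\Lambda)$ not contained in $G_k$ form a compact family $\mathcal F$, and they miss $B'$. For $S\in\mathcal F$, take a collar disjoint from $B'$. Choose $t_-\le0\le t_+$, each nonzero if possible, with $H\ge0$ on $S_{t_-}$ and $H\le0$ on $S_{t_+}$. The slab $U_S=\{t_-<t<t_+\}$ has mean convex complement.

By (MP), every minimal hypersurface close enough to $S$ lies in $\{t_-\le t\le t_+\}$. So it lies in $\overline{U_S}$, unless $t_-=t_+=0$, in which case it equals $S$ and is a well. By compactness, finitely many closed slabs $\overline{U_i}$ contain all the saddles in $\mathcal F$.

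There are no saddles in $G_k$. Hence the interior of $Z=D_k\setminus\bigcup U_i$ contains no saddle of size at most $3\Lambda$.

**An interpolation.** There is $v>0$ such that any two sets $\Omega,\Omega'\subset D_k$ of perimeter at most $C$, with $\operatorname{vol}(\Omega\triangle\Omega')<v$, are joined by a path of perimeter at most $2C+1$.

To see this, cover $D_k$ by $N$ balls of radius $r$, where $r$ is so small that concentric spheres of radius at most $2r$ have area at most $\frac12$. Put $v=r/(2N)$. By the coarea formula, we can enlarge the radii within $[r,2r]$ so that the spheres meet $\Omega\triangle\Omega'$ in total area at most $\frac12$. Grow these balls from their centers one at a time, replacing $\Omega$ by $\Omega'$ inside them. The perimeter does not concentrate along this path.

**The domain $Y$.** Consider the sets $\Omega$ with $B\subset\Omega\subset Z$ and $\mathcal A(\Omega)\le\mathcal A(B)$. They have perimeter at most $C$. Keep those that can be reached from $B$ by a finite chain of such sets, with consecutive symmetric differences of volume less than $v$. This class is compact in $L^1$. Let $Y$ minimize $\mathcal A$ in it. Then $Y$ is an $L^1$-local minimizer among sets between $B$ and $Z$.

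Neither obstacle affects regularity. Since $h>H_{\partial B}$, the divergence theorem shows that adding a thin neighborhood of $B$ lowers $\mathcal A$, unless $Y$ already contains it.

For the outer obstacle, note that near a boundary point of a smooth mean convex domain, the exterior is locally foliated by mean convex graphs. So intersecting with that domain does not increase the perimeter of a set that leaves it only within a small ball. Apply this to $D_k$ and to each $D_k\setminus U_i$, recalling that $h=0$ outside $Z$.

It follows that $Y$ minimizes $\mathcal A$ without constraint in small balls centered on its boundary. Therefore $\partial Y$ is smooth, with $H=h\ge0$.

Sweep out $B$, follow the chain using the interpolation, and intersect the resulting path with $Y$. This gives $W(Y)\le W(B)+3C+1$, so Proposition 4 applies to $Y$. Let $\Sigma_B$ be the union of the components of $K_*$ that meet $B$. They lie in $\operatorname{int}Y$, and in $G_k$ by Lemma 6. We have obtained the required foliation of $B\setminus\Sigma_B$.

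**Global minimality.** Let $\Sigma'$ be homologous to $\Sigma_B$, so that $\Sigma'+\Sigma_B=\partial\Omega$ mod 2 for a bounded open set $\Omega$. Repeat the construction for a compact domain containing $\overline\Omega\cup\Sigma'\cup\Sigma_B$ in its interior, and let $K_\tau$ now denote the new foliation. Since $\Sigma_B$ consists of wells, it lies in the new $K_*$. Assertion 2 of Proposition 4, with $F=K_\tau\cup\Omega$, gives
$$|\partial K_\tau\cap\Omega|\le|\partial\Omega\setminus K_\tau|\le|\Sigma'\setminus\Sigma_B|.$$
At each point of $\Sigma_B\setminus\Sigma'$, one side of $\Sigma_B$ lies in $\Omega$, and a sheet converges from that side. Letting $\tau\to1$ gives $|\Sigma_B\setminus\Sigma'|\le|\Sigma'\setminus\Sigma_B|$. Hence $|\Sigma_B|\le|\Sigma'|$, and alternative 2 of the Theorem holds.

## 7. One saddle gives infinitely many

Suppose, for a contradiction, that the saddles of $M$ are $\Gamma_1,\dots,\Gamma_J$, with $1\le J<\infty$. Lemma 1(b) then applies to every connected minimal hypersurface of $M$. Put $a_j=|\Gamma_j|$ if $\Gamma_j$ is two-sided, and $a_j=2|\Gamma_j|$ otherwise.

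Distinct saddles that meet must cross. So we can choose collars $N_j$ such that, whenever $\Gamma_i\neq\Gamma_j$ meets $\Gamma_j$, it meets every leaf of $N_j$. Choose a closed subcollar $Q_j\subset N_j$ bounded by nonminimal leaves. If $N_j$ has minimal leaves other than $\Gamma_j$, choose $Q_j$ to omit at least one of them. Let $b_j<a_j$ be the largest area of a component of $\partial Q_j$.

For large $k$, flow $\partial Q_j$ outward in $D_k$. The *hull* of $\Gamma_j$ is the connected open set formed by $Q_j$ and the swept region. By (F2) and (MP):

**(H)** *A connected minimal hypersurface of $D_k$ that meets the hull of $\Gamma_j$ meets $Q_j$. Hence it meets $\Gamma_j$ or is a leaf of $Q_j$.*

By (F3), the metric completion of the hull is a compact manifold with minimal boundary. By (F2), the inner collar leaves of this boundary have $H>0$, so its components are wells. By (F1), each of them has area at most $b_j$, and the completed hull has $W\le W(Q_j)$.

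### Step 1: a smallest hull

Suppose $\Gamma_j$ lies in the hull of $\Gamma_i$, with $j\ne i$. By (H), the two saddles meet. A frontier component of the hull of $\Gamma_i$ is minimal and misses both saddles, so it is not a leaf of $N_j$. By (H), it misses the hull of $\Gamma_j$. Since hulls are connected, the hull of $\Gamma_j$ is contained in that of $\Gamma_i$.

For each $k$, choose a hull that is minimal under inclusion, and let $X_k$ be its completion. After passing to a subsequence and relabeling, the saddles of $M$ contained in $\operatorname{int}X_k$ are $\Gamma_1,\dots,\Gamma_m$ for every $k$. By minimality, *$\operatorname{int}X_k$ is the hull of each of them*. By (H), any two of them meet.

Let $A_k$ be the largest area of a component of $\partial X_k$, or $0$ if there is none. We may assume $A_k\to A$. Then
$$A\le\min_{j\le m}b_j<a_*:=\min_{j\le m}a_j.\tag{2}$$

### Step 2: the minimal hypersurfaces in the hull

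*Fix $\Lambda$. For large $k$, every $S\in\mathcal M(X_k,\Lambda)$ in the interior is one of $\Gamma_1,\dots,\Gamma_m$ or is a ledge leaf of $Q_1$. In the latter case, $\partial X_k\ne\varnothing$.*

By (H) and Lemma 6, $S$ lies in $G_k$. Suppose it is not a saddle. Corollary 5 gives a saddle in $\operatorname{int}X_k\setminus S$ whose size is bounded independently of $k$. By (H) and Lemma 6 again, for large $k$ this saddle is some $\Gamma_j$ with $j\le m$.

Now (H), applied to $\Gamma_j$, shows that $S$ is a leaf of $Q_j$. So $N_j$ also has a minimal leaf outside $Q_j$, and by (H) that leaf misses $\operatorname{int}X_k$. Hence $\partial X_k\neq\varnothing$. Moreover $m=j=1$, since otherwise that leaf would meet another $\Gamma_i$ with $i\le m$.

### Step 3: an upper bound for the widths

*For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for all large $k$ and all $p$,*
$$\omega_p(X_k)\le p(A+\varepsilon)+C_\varepsilon.\tag{3}$$

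Choose $l$ with $A_l<A+\varepsilon$. Let $E\subset M$ be the union of $Q_1$ and the region swept in $D_l$ up to a late time. Since $g\le g_l$, each component $T$ of $\partial E$ has $g$-area less than $A+\varepsilon$. Cover $E$ by finitely many small balls whose concentric spheres have area at most $\varepsilon$. Take $k$ so large that these balls lie in $G_k$ and $A_k<A+\varepsilon$.

Every loop in $\operatorname{int}X_k$ crosses each $T$ an even number of times. To see this, glue two copies of $D_k\setminus T$ crosswise along $T$. In this double cover, $Q_1$ has two disjoint lifts, and their flows stay disjoint by (F2). So the cover is trivial over the hull.

Let $O_T\subset\operatorname{int}X_k\setminus T$ be the set of points reached from $Q_1$, within the hull, by crossing $T$ an odd number of times. The sets $O_T$ miss $Q_1$ and cover $\operatorname{int}X_k\setminus E$. By (F1) with $F=K_\tau\cup O_T$, each front has area at most $|T|$ inside $O_T$.

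Up to a null set, the cylindrical extension of $X_k$ is thus covered by finitely many open sets, each carrying a function:

- the balls, intersected with the hull, with the distance to the center;
- the sets $O_T$, with the arrival time;
- the half-cylinders, with the height.

All level sets have area at most $A+\varepsilon$, without concentration. The frontiers of these open sets lie in the fixed spheres, in $\partial E$, and in $\partial X_k$. Since $|\partial X_k|\le|\partial Q_1|$, their union has area at most some $C_\varepsilon$ independent of $k$.

Make the sets disjoint by removing from each one its predecessors. Reparametrize the functions to have disjoint bounded ranges, and combine them into one function $f$. For $\theta\in S^p$, put
$$\Omega_\theta=\{\theta_0+\theta_1f+\dots+\theta_pf^p<0\}.$$
On any truncation this family is $L^1$-continuous, and $\Omega_{-\theta}$ is the complement of $\Omega_\theta$. So $[\theta]\mapsto\partial\Omega_\theta$ is a $p$-sweepout parametrized by $\mathbb{RP}^p$. Each boundary lies in the frontiers and at most $p$ level sets. This proves (3).

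### Step 4: the values of the widths

*For each $p$ and all large $k$, the width $\omega_p(X_k)$ lies in $\mathcal S=\bigcup_{j\le m}a_j\mathbb N$.*

By (3), there is $\Lambda>p$ that exceeds $\omega_p(X_k)$ for all large $k$. Fix $k$ for which Step 2 holds with this $\Lambda$. Choose a smooth $\phi$ on $X_k$ that equals $t^2$ near $\partial X_k$ and $-t^2$ near $Q_1$, in the respective collars.

For $s>0$, the boundary is strictly stable in the metric $e^{2s\phi}g_k$, so (M1) applies. By (MP), each boundary component and each ledge leaf of $Q_1$ has a neighborhood, independent of $s$, that contains no interior minimal hypersurface of this metric.

Let $s\to0$. The widths converge to $\omega_p(X_k)$. By (C) and Step 2, each hypersurface given by (M1) subconverges, with multiplicity, to some $\Gamma_j$ with $j\leq m$. Limits of disjoint hypersurfaces cannot cross, so by Step 1 they all converge to the same $\Gamma_j$. If $\Gamma_j$ is one-sided, the total multiplicity is even: the one-sided components have even coefficients, and the two-sided ones converge with an even number of sheets. This proves the claim.

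### Step 5: counting

The set $\mathcal S$ is locally finite. After passing to a diagonal subsequence, $\omega_p(X_k)$ is eventually equal to a constant $w_p\in\mathcal S$, for each $p$. By (M2) and (3),
$$w_{p+1}-w_p\ge A,\qquad w_p/p\to A.\tag{4}$$

Also $w_{p+1}>w_p$. This follows from (M2) if $\partial X_k\ne\varnothing$. Otherwise $X_k=M$ is closed and independent of $k$. Step 2 then shows that $M$ has only finitely many minimal hypersurfaces, so (M2) applies again.

Counting the elements of $\mathcal S$ up to $w_p$ gives $p\le mw_p/a_*$. Hence $A>0$.

By (2), choose $\delta>0$ with $a_*-2\delta>A+\delta$. There is $L$ such that every interval of length $L$ contains a point $x$ within $\delta$ of each $a_j\mathbb Z$, $j\le m$. Indeed, choose finitely many reals $x_i$ whose images are $\delta$-dense in the image of $\mathbb R$ in the torus $\prod_{j\le m}\mathbb R/a_j\mathbb Z$. Then for every $y$, some $y-x_i$ is such a point.

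For such an $x$, the interval $(x+\delta,\,x+a_*-\delta)$ misses $\mathcal S$ and has length greater than $A+\delta$. A gap $(w_p,w_{p+1})$ containing $r\ge0$ disjoint intervals of this kind has length at least $A+r\delta$. Therefore
$$w_p-w_1\ge(p-1)A+\delta\left\lfloor\frac{w_p-w_1}{L+a_*}\right\rfloor.$$
Dividing by $p$ and using (4) gives $A\ge A+\delta A/(L+a_*)$, which is false.

So $M$ has either no saddle or infinitely many. Together with Section 6, this proves the Theorem. ∎
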